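\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Constraints on vector and tensor corrections to Newtonian gravity
in the nanometer range from the cooling of neutron stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive constraints on the strength $\alpha$ of Yukawa-type corrections to
Newton's law mediated by vector and tensor bosons. The emission of these
bosons in a neutron star is bounded from below by that of a scalar, for which
a cooling limit is known. For interaction ranges above 2\,nm we find
$|\alpha|\lesssim 2.6\times10^{10}$ for the repulsive force coupled to baryon
number, $|\alpha|\lesssim 6\times10^{10}$ for a vector with arbitrary
couplings to neutrons, protons and electrons, and
$\alpha\lesssim 8\times10^{9}$ for the attractive force due to a massive
graviton. Between 11.6 and 29.2\,nm these constraints are five to nine orders
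of magnitude stronger than those from the Casimir force between corrugated
surfaces. For the baryonic vector they improve on the energy-loss limits from
other stars by about two orders of magnitude or more. The results are
astrophysical and share the nuclear uncertainty of the scalar limit, which is
about a factor of six in $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

A light boson coupled to ordinary matter adds a Yukawa term to the Newtonian
potential. This term is attractive for bosons of spin 0 and 2, such as
dilatons and the massive gravitons of extra-dimensional models. For bosons of
spin 1 it is repulsive between like bodies \cite{FT,AHN}. A force measurement
constrains its strength $\alpha$ at a given range $\lambda$ whatever the spin
may be.

At $\lambda$ of tens of nanometers such measurements are limited by the
Casimir force. Klimchitskaya, Mohideen and Mostepanenko \cite{KMM} used
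corrugated gold surfaces to strengthen the constraints between 11.6 and
29.2\,nm by up to a factor of 4. Their expression for the force gives
$|\alpha|\lesssim3\times10^{19}$ and $2\times10^{16}$ at the two ends of this
interval. Later progress came from differential force measurements above
30\,nm \cite{Chen,KM17} and from neutron Pendell\"osung interferometry, whose
reported range ends at 10\,nm \cite{Heacock} (see Ref.~\cite{Murata} for a
review). Within the interval of Ref.~\cite{KMM} the laboratory limits remain
of order $10^{16}$ or weaker.

This interval corresponds to boson masses from 6.8 to 17\,eV, so the boson can
also be radiated by stars. For a scalar coupled to nucleons with strength $g$,
white dwarfs give $g\lesssim7\times10^{-13}$ \cite{Bottaro}. The best result
is that of Fiorillo, Lella, O'Hare and Vitagliano \cite{F25}, who obtained
$g\lesssim5\times10^{-14}$, or $\alpha\lesssim4\times10^{10}$, from the cooling
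of five isolated neutron stars.

Stellar limits, however, depend on the spin and the charges of the mediator.
Reference~\cite{F25} treats a scalar with equal couplings to protons and
neutrons, and leaves gauge bosons as an open problem. Its sequels
\cite{F26a,F26b} concern bosons coupled to leptons. For a vector coupled to
baryon number, horizontal-branch stars give $g\lesssim3\times10^{-11}$, or
$|\alpha|\lesssim10^{16}$ \cite{Grifols,Raffelt}. This limit omits mixing with
photons in the plasma \cite{HL}. If the white-dwarf limit is carried over to a
vector by doubling the dipole rate, it gives $|\alpha|\lesssim3\times10^{12}$.
Young neutron stars have been used for the particular case of the $B-L$ boson
\cite{HSY,SY}. Energy-loss limits on a light massive graviton have been
obtained from ordinary stars and supernovae \cite{Cembranos,GCR}, which in the
scalar case are much less sensitive than cold neutron stars.

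Here we obtain the constraints on vector and tensor forces that follow from the
stars analyzed in Ref.~\cite{F25}. We use the factorization of soft radiation
\cite{Weinberg}, applied earlier to nucleon collisions in supernovae in
Refs.~\cite{Hanhart,RR}, and the in-medium couplings of
Refs.~\cite{HL,SY,F26a}. From them we derive inequalities between the
emissivities of different bosons. For composition-independent forces these
inequalities hold collision by collision, so the poorly known nuclear amplitude
drops out of the comparison. For general couplings we show that no choice of
charges can suppress both dipole and quadrupole radiation while leaving a force
between atoms.

We do not improve the limit of Ref.~\cite{F25} for the scalar considered
there. Nor do we improve the purely laboratory limits, which rest on fewer
assumptions.

Section~II gives the emissivities for the three spins and states the cooling
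results used as input. Repulsive corrections are constrained in Sec.~III and
attractive ones in Sec.~IV. Section~V collects the results and discusses their
uncertainties. We use Heaviside units with $\hbar=c=k_B=1$.

\section{Emission of the mediating boson by neutron star matter}

The potential between two point masses is written as
\begin{equation}
V(r)=-\frac{Gm_1m_2}{r}\left(1+\alpha e^{-r/\lambda}\right),
\label{pot}
\end{equation}
where $m_X=1/\lambda$ is the boson mass. We consider the interactions
\begin{equation}
\phi\sum_{a=n,p}g_a\bar\psi_a\psi_a,\qquad
X_\nu\sum_{a=n,p,e,\mu}g_a\bar\psi_a\gamma^\nu\psi_a,\qquad
f\,h_{\nu\sigma}T^{\nu\sigma},
\label{int}
\end{equation}
with $g_\mu=g_e$ for the vector and $g_e=0$ for the scalar. A neutral atom with
$z=Z/A$ has the charge $g_A=(1-z)g_n+z(g_p+g_e)$ per nucleon. For two materials
$A$ and $B$,
\begin{equation}
\alpha=\pm\frac{g_Ag_B}{4\pi Gm^2},\qquad 4\pi Gm^2=7.4\times10^{-38},
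\label{alpha}
\end{equation}
where $m$ is the nucleon mass and the lower sign refers to the vector. For
static sources, the polarization sum of a massive spin-2 field gives the factor
$1-1/3$. Equation~(\ref{alpha}) therefore holds for the tensor with the upper
sign and
\begin{equation}
g_A^2=g_B^2=g^2=\tfrac23f^2m^2 .
\label{gt}
\end{equation}

Our observational input is the following. Reference~\cite{F25} simulates stars
with the Akmal--Pandharipande--Ravenhall equation of state, without
superfluidity or internal heating. The stellar mass and the envelope
composition are varied. For a scalar with $g_n=g_p=g$ and
$m_X\lesssim100\,$eV, emitted in nucleon collisions, the result at 95\%
confidence is
\begin{equation}
g\leq g_0=5\times10^{-14},\qquad
\alpha_0\equiv\frac{g_0^2}{4\pi Gm^2}=3.4\times10^{10}.
\label{g0}
\end{equation}
The last number is quoted there as $4\times10^{10}$.

Where the composition of the core is needed, we use the one-zone model of the
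reference star given in Ref.~\cite{F26a}. It has density
$8.5\times10^{14}\,\mbox{g/cm}^3$, temperature $T=8.9\,$keV, proton fraction
0.11 and electron chemical potential 200\,MeV. The nucleon Fermi momenta are
then $p_n=470\,$MeV and $p_p=234\,$MeV. We give the nucleons a common effective
mass $m_*$ between $0.7m$ and $m$. According to Ref.~\cite{F26a}, a loss of
$0.3\,\mbox{erg\,g}^{-1}\mbox{s}^{-1}$ in this model corresponds to
$g=9.5\times10^{-14}$. Thus $g_0$ corresponds to
$0.083\,\mbox{erg\,g}^{-1}\mbox{s}^{-1}$.

Consider a collision of nucleons of species $a$ and $b$, with velocities
${\bf v}_1\to{\bf v}_3$ and ${\bf v}_2\to{\bf v}_4$. The boson energy
$\omega\sim T$ is far above $m_X$ and the collision frequency, and far below
the Fermi energies. The emission is therefore given by the pole terms of the
external lines \cite{Weinberg}. The energy radiated in one collision is
\begin{equation}
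\frac{dE}{d\omega}=\frac{1}{4\pi^2}
\Big\langle\sum_{\rm pol}|{\cal A}|^2\Big\rangle,\qquad
{\cal A}=\sum_{i=1}^4\frac{\eta_i\,c_i}{1-{\bf n}\cdot{\bf v}_i}.
\label{soft}
\end{equation}
Here the brackets denote the average over the direction ${\bf n}$ of the boson,
and $\eta_i=+1$ ($-1$) for outgoing (incoming) nucleons. For nonrelativistic
nucleons and spins 0, 1 and 2, respectively,
\begin{equation}
c_i=\hat g_i,\qquad
c_i=\hat g_i\,\boldsymbol{\epsilon}\cdot{\bf v}_i,\qquad
c_i=fm\,\epsilon_{jk}v_i^jv_i^k .
\label{ci}
\end{equation}
The $\hat g_i$ are the charges in the medium, which are found in Sec.~III. We
keep only the helicities $\pm1$ of the vector and $\pm2$ of the tensor. The
other polarizations can only add to the loss.

Introduce
\begin{equation}
{\bf u}={\bf v}_3-{\bf v}_1={\bf v}_2-{\bf v}_4,\qquad
{\bf w}_a=\frac{{\bf v}_1+{\bf v}_3}{2},\qquad
{\bf w}_b=\frac{{\bf v}_2+{\bf v}_4}{2}.
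\end{equation}
Each nucleon stays on its Fermi surface, so
${\bf u}\cdot{\bf w}_a={\bf u}\cdot{\bf w}_b=0$. The first two moments of the
charges are
\begin{equation}
{\bf D}=\sum_i\eta_i\hat g_i{\bf v}_i=(\hat g_a-\hat g_b){\bf u},\qquad
S_{jk}=\sum_i\eta_i\hat g_iv_i^jv_i^k=u_jW_k+W_ju_k,
\label{DS}
\end{equation}
where
\begin{equation}
{\bf W}=\hat g_a{\bf w}_a-\hat g_b{\bf w}_b .
\end{equation}
The tensor $S$ is traceless, and $S^2\equiv S_{jk}S_{jk}=2u^2W^2$.

Expanding Eq.~(\ref{soft}) in the velocities, we have
${\cal A}=n_jD_j+n_jn_kS_{jk}$ for the scalar and
${\cal A}=\epsilon_jD_j+\epsilon_jn_kS_{jk}$ for the vector. For the tensor,
${\cal A}=\epsilon_{jk}S_{jk}$ with $\hat g_a=\hat g_b=fm$. The dipole and
quadrupole terms have opposite parity and do not interfere. Since
$\langle|S{\bf n}|^2\rangle=S^2/3$ and
$\langle({\bf n}S{\bf n})^2\rangle=2S^2/15$, the polarization sums are
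\begin{eqnarray}
\mbox{spin 0:}&&\ \tfrac13D^2+\tfrac{2}{15}S^2,\nonumber\\
\mbox{spin 1:}&&\ \tfrac23D^2+
\big\langle|S{\bf n}|^2-({\bf n}S{\bf n})^2\big\rangle
=\tfrac23D^2+\tfrac15S^2,\label{pol}\\
\mbox{spin 2:}&&\ \big\langle S^2-2|S{\bf n}|^2
+\tfrac12({\bf n}S{\bf n})^2\big\rangle=\tfrac25S^2 .\nonumber
\end{eqnarray}
Each multipole is kept to leading order in the Fermi velocities. The next terms
correct the quadrupole by a relative amount $O(v^2)$ and shift
$\hat g_a-\hat g_b$ in the dipole by $O(\hat gv^2)$. Both change the bounds
below only at relative order $v^2$.

The number of collisions per unit time and volume that release the energy
$\omega$ is
\begin{equation}
s_{ab}\prod_{i=1}^4\frac{d^3p_i}{(2\pi)^3}\,(2\pi)^4
\delta^3\Big(\sum_i\eta_i{\bf p}_i\Big)\,
\delta\Big(\sum_i\eta_iE_i+\omega\Big)\,
|{\cal T}_{ab}|^2F_1F_2(1-F_3)(1-F_4).
\label{rate}
\end{equation}
Here $|{\cal T}_{ab}|^2$ is the squared elastic amplitude summed over spins,
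$F_i$ are the Fermi distributions, $s_{pn}=1$, and $s_{nn}=s_{pp}=1/4$. We put
$d^3p_i=m_*p_i\,dE_i\,d\Omega_i$. The integrals over the $E_i$ and $\omega$
give
\begin{equation}
\int_0^\infty d\omega\,
\frac{\omega(\omega^2+4\pi^2T^2)}{6(e^{\omega/T}-1)}=\frac{11\pi^4T^4}{90}.
\end{equation}
For the angles we introduce ${\bf q}=m_*{\bf u}$ and use
$\int d\Omega_1d\Omega_3\,\delta^3({\bf p}_3-{\bf p}_1-{\bf q})
=\int d\varphi_a/(p_a^2q)$, and likewise for $b$. The energy losses per unit
time and volume become
\begin{eqnarray}
Q_s&=&\int d\Gamma\,u^2\left[\tfrac13(\hat g_a-\hat g_b)^2
+\tfrac{4}{15}W^2\right],\label{Qs}\\
Q_v&=&\int d\Gamma\,u^2\left[\tfrac23(\hat g_a-\hat g_b)^2
+\tfrac25W^2\right],\label{Qv}\\
Q_t&=&\tfrac45f^2m^2\int d\Gamma\,u^2({\bf w}_a-{\bf w}_b)^2 .\label{Qt}
\end{eqnarray}
The integral includes the sum over $nn$, $pp$ and $pn$ collisions, with
\begin{equation}
d\Gamma=\frac{11m_*^4T^4}{5760\pi^3}\,s_{ab}|{\cal T}_{ab}|^2\,
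dq\,\frac{d\varphi}{2\pi},\qquad 0<q<2\min(p_a,p_b),
\label{dG}
\end{equation}
where $\varphi$ is the angle between ${\bf w}_a$ and ${\bf w}_b$. The measure
$d\Gamma$ is nonnegative and is the same for all three bosons.

We shall need the two reference quantities
\begin{equation}
Q_0=\tfrac{4}{15}\int d\Gamma\,u^2({\bf w}_a-{\bf w}_b)^2,\qquad
Q_d=\tfrac23\int_{pn}d\Gamma\,u^2 .
\label{Q0}
\end{equation}
The emissivity used in Ref.~\cite{F25} is the quadrupole rate proportional to
$T^4$, that is, $g^2Q_0$ evaluated with the nuclear amplitude chosen there.
Terms without the soft pole carry further powers of $T$ over the Fermi energy.

The limit (\ref{g0}) arises because larger couplings leave the stars too cold
for their age. A boson with emissivity $KQ_0$ produces the same cooling curves
as a scalar with $g^2=K$, and any further loss lowers the temperature. We
therefore impose
\begin{equation}
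Q\leq g_0^2Q_0
\label{crit}
\end{equation}
on the emissivity $Q$ of each boson considered below.

Two features of $d\Gamma$ enter the constraints on vectors: the share of $pp$
collisions in $Q_0$, and the ratio $\xi=Q_0/Q_d$. To evaluate them, take
isotropic scattering with cross sections $\sigma_{ab}$. Then
$s_{ab}|{\cal T}_{ab}|^2$ equals $16\pi\sigma_{pn}/m_*^2$ for unlike nucleons
and $8\pi\sigma_{aa}/m_*^2$ for like ones. Using
$m_*^2w_a^2=p_a^2-q^2/4$, we obtain
\begin{eqnarray}
&&Q_0^{aa}=\frac{88\,\sigma_{aa}p_a^5T^4}{10125\pi^2m_*^2},\qquad
Q_0^{pn}=\frac{44\,\sigma_{pn}p_p^3\,(p_n^2-p_p^2/5)\,T^4}{2025\pi^2m_*^2},
\nonumber\\
&&Q_d=\frac{22\,\sigma_{pn}p_p^3T^4}{405\pi^2}.
\label{closed}
\end{eqnarray}
Representative free cross sections at these momenta are $\sigma_{nn}=25\,$mb
and $\sigma_{pn}=\sigma_{pp}=40\,$mb. They give
\begin{equation}
(Q_0^{nn},Q_0^{pn},Q_0^{pp})=(1.47,\,0.69,\,0.07)\,
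\frac{m^2}{m_*^2}\,T^4\,\mbox{MeV},\qquad Q_d=7.2\,T^4\,\mbox{MeV}.
\label{num}
\end{equation}
Thus $pp$ collisions supply about 3\% of $Q_0$, and
$\xi=0.31\,m^2/m_*^2<0.64$. In what follows we allow
\begin{equation}
Q_0^{pp}\leq0.1\,Q_0,\qquad \xi\leq\tfrac23 .
\label{shares}
\end{equation}
An independent check of the second inequality is given in Sec.~III.

\section{Constraints on repulsive corrections from the emission of vector
bosons}

A transverse wave of the field $X$ drives electric currents in the core and is
accompanied by an electromagnetic wave $A$ \cite{HL,SY,F26a}. On the light
cone, the transverse response of a degenerate gas of unit charges is
\cite{BS}
\begin{equation}
\Pi_b=\frac{p_bE_b}{2\pi^2}\left[1-\frac{1-v_b^2}{2v_b}
\ln\frac{1+v_b}{1-v_b}\right],
\label{Pi}
\end{equation}
where $p_b$, $E_b$ and $v_b$ refer to the Fermi surface. In the reference
model $\Pi_e=2.03\times10^3\,\mbox{MeV}^2$ and
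$\Pi_\mu=1.01\times10^3\,\mbox{MeV}^2$. For protons,
$\Pi_p\simeq p_p^3/(3\pi^2m_*)$ lies between 460 and $660\,\mbox{MeV}^2$.

Let $\Pi$ be the sum of these three responses, and let $eq_b$ be the electric
charges. Since $e^2\Pi\gg m_X^2$, the field $A$ adjusts itself so that the
total electric current vanishes:
$\sum_bq_b\Pi_b(g_bX+eq_bA)=0$. A particle of species $a$ feels the field
$g_aX+eq_aA\equiv\hat g_aX$, and hence
\begin{equation}
\hat g_a=g_a-\frac{q_a}{\Pi}\sum_bq_bg_b\Pi_b .
\label{ghat}
\end{equation}
For $g_\mu=g_e$ this gives
\begin{equation}
\hat g_n=g_n,\qquad \hat g_p=(1-\delta)(g_p+g_e),\qquad
\delta=\frac{\Pi_p}{\Pi}<0.2 .
\label{geff}
\end{equation}
The star is thus sensitive to the same two combinations, $g_n$ and $g_p+g_e$,
that determine the force between neutral atoms. Kinetic mixing with the photon
shifts $g_a$ in proportion to $q_a$ and changes neither of them. Collisions
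involving leptons give additional emission, which we omit.

Equation~(\ref{ghat}) also provides the check on $\xi$. For a vector coupled
only to muons, Ref.~\cite{F26a} finds that the loss
$0.3\,\mbox{erg\,g}^{-1}\mbox{s}^{-1}$ is reached at $g_\mu=1.5\times10^{-13}$
and is dominated by $pn$ dipole radiation. In that case
$|\hat g_p|=g_\mu\Pi_\mu/\Pi\leq0.29g_\mu$. If the dipole supplies at least
half of the loss, then
\begin{equation}
\xi\leq2\left(\frac{0.29\times1.5\times10^{-13}}{9.5\times10^{-14}}\right)^2
=0.42,
\end{equation}
in agreement with Eq.~(\ref{shares}).

We first take a vector coupled to baryon number, $g_n=g_p=g$ and $g_e=0$. It
produces Eq.~(\ref{pot}) with a negative $\alpha$ that is practically the same
for all materials. We compare the integrand of Eq.~(\ref{Qv}) with that of
$g^2Q_0$. Their ratio is $3/2$ for $nn$ collisions, and
$\frac32(1-\delta)^2\geq0.96$ for $pp$ collisions.

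For $pn$ collisions put $d=\hat g_p-\hat g_n$, so that
${\bf W}=g({\bf w}_p-{\bf w}_n)+d\,{\bf w}_p$. Since $w_p\leq v_p$, the
triangle and Cauchy--Schwarz inequalities give
\begin{equation}
g^2({\bf w}_p-{\bf w}_n)^2\leq\big(W+|d|\,v_p\big)^2\leq
\left(1+\tfrac35v_p^2\right)\left(W^2+\tfrac53d^2\right).
\label{CS}
\end{equation}
The integrand of Eq.~(\ref{Qv}) is $\frac25u^2(W^2+\frac53d^2)$. The ratio is
therefore at least $\frac32/(1+\frac35v_p^2)$, whatever the value of $d$. For
$v_p\leq0.4$ it exceeds 1.36.

It follows that $Q_v\geq0.96\,g^2Q_0$ for any nuclear amplitude. With the first
inequality of Eq.~(\ref{shares}) this becomes
\begin{equation}
Q_v\geq(0.9\times1.36+0.1\times0.96)\,g^2Q_0=1.32\,g^2Q_0 .
\end{equation}
Equations (\ref{alpha}) and (\ref{crit}) then yield
\begin{equation}
|\alpha|\leq0.76\,\alpha_0=2.6\times10^{10}.
\label{resB}
\end{equation}

We next let $g_n$, $g_p$ and $g_e$ be arbitrary. By Eq.~(\ref{geff}), the
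charge of an atom per nucleon can be written as $g_A=\kappa\bar g$, where
\begin{equation}
\bar g=(1-x)\hat g_n+x\hat g_p,\qquad
\kappa=1+\frac{z\delta}{1-\delta},\qquad
x=\frac{z}{1-\delta+z\delta}.
\label{gbar}
\end{equation}
All natural elements except hydrogen have $0.38\leq z\leq0.5$. For them
$\kappa\leq1.125$ and $M\equiv\max(x,1-x)\leq0.62$.

Substituting $\hat g_p=\bar g+(1-x)d$ and $\hat g_n=\bar g-xd$, we have in
every collision
\begin{equation}
{\bf W}=\bar g\,({\bf w}_a-{\bf w}_b)+d\,{\bf Y},\qquad
{\bf Y}=\left\{\begin{array}{ll}
-x\,({\bf w}_a-{\bf w}_b), & nn,\\
(1-x)({\bf w}_a-{\bf w}_b), & pp,\\
(1-x){\bf w}_p+x\,{\bf w}_n,\quad & pn.
\end{array}\right.
\label{Y}
\end{equation}
In the last case $Y\leq1$, since ${\bf Y}$ is a mean of velocities. Define the
norm $\|{\bf F}\|^2=\int d\Gamma\,u^2F^2$. From Eq.~(\ref{Q0}),
\begin{equation}
\|{\bf Y}\|^2\leq\tfrac{15}{4}M^2Q_0+\tfrac32Q_d .
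\label{normY}
\end{equation}
Using $\xi\leq2/3$, we get
$\frac25\|{\bf Y}\|^2\leq(\frac32M^2\xi+\frac35)Q_d\leq Q_d$. In the same
notation, Eq.~(\ref{Qv}) reads $Q_v=d^2Q_d+\frac25\|{\bf W}\|^2$. The triangle
inequality applied to Eq.~(\ref{Y}) now gives
\begin{equation}
|\bar g|\sqrt{\tfrac32Q_0}
=\sqrt{\tfrac25}\,\|{\bf W}-d\,{\bf Y}\|
\leq\sqrt{\tfrac25}\,\|{\bf W}\|+|d|\sqrt{Q_d}
\leq\sqrt{2Q_v}.
\label{tri}
\end{equation}
Thus a choice of charges that reduces the quadrupole radiation at fixed
$\bar g$ necessarily produces dipole radiation.

From Eqs.~(\ref{crit}) and (\ref{tri}), $\bar g^2\leq\frac43g_0^2$ and
$g_A^2\leq1.7g_0^2$. For any two of these elements and any couplings,
\begin{equation}
|\alpha|\leq1.7\,\alpha_0\approx6\times10^{10}.
\label{resV}
\end{equation}

Particular charges can give a stronger result. For the $B-L$ boson,
$g_n=g_p=-g_e=g$, one has $\hat g_p=0$ and $Q_v\geq g^2Q_d$. Hence
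\begin{equation}
g\leq\sqrt{\xi}\,g_0\lesssim4\times10^{-14},\qquad
|\alpha|\lesssim8\times10^{9},
\label{resBL}
\end{equation}
where the second number refers to two gold bodies ($z=0.40$).

The gain in this case is small. The $B-L$ boson couples to electrons and is
produced resonantly in the Sun. At $m_X=10\,$eV the solar energy loss limits
$g$ to about $10^{-13}$, and searches for the solar flux in xenon detectors
reach values comparable to Eq.~(\ref{resBL}) \cite{An}. Those limits weaken as
$1/m_X$ and rely on the electron coupling, whereas Eq.~(\ref{resV}) does not.

\section{Constraints on attractive corrections from the emission of tensor
and scalar bosons}

In an isotropic medium a wave of helicity $\pm2$ cannot mix with the photon,
so Eq.~(\ref{Qt}) needs no screening correction. Substituting
$f^2m^2=\frac32g^2$ from Eq.~(\ref{gt}) and comparing with Eq.~(\ref{Q0}), we
find
\begin{equation}
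Q_t=\tfrac92\,g^2Q_0 .
\label{ratio}
\end{equation}
This relation holds at every point of the core and for every nuclear amplitude.
It uses neither the one-zone model nor Eq.~(\ref{shares}). The simulations of
Ref.~\cite{F25} therefore apply with $g^2$ replaced by $9g^2/2$, and
\begin{equation}
\alpha\leq\tfrac29\,\alpha_0\approx8\times10^{9}.
\label{resT}
\end{equation}
The constraint is 4.5 times stronger than that on a scalar force of the same
form.

The factor $9/2$ is not an artifact of the quasiparticle vertices (\ref{ci}).
Let $N$, ${\bf J}$ and $T_{jk}$ be the operators of nucleon density, current
and stress, including the nuclear interaction. For a wave vector
$\omega{\bf n}$, conservation of nucleon number and momentum gives
$N=n_jJ_j$ and $mJ_j=n_kT_{jk}$. For equal charges, the three bosons then
couple to
\begin{equation}
\frac gm\,n_jn_kT_{jk},\qquad \frac gm\,\epsilon_jn_kT_{jk},\qquad
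f\epsilon_{jk}T_{jk}.
\end{equation}
These are projections of one operator. Its trace has no soft pole, because
collisions do not change the Fermi speeds. Any renormalization of its traceless
part is common to the three rates, which keep the ratios $1:\frac32:\frac92$.

As a check of the normalization, put $f^2=8\pi G$ in Eqs.~(\ref{soft}) and
(\ref{pol}). For scattering through an angle $\theta$ with relative velocity
$v$, one recovers the known spectrum of gravitational bremsstrahlung,
$dE/d\omega=(8G/5\pi)(m/2)^2v^4\sin^2\theta$ \cite{Weinberg}.

It remains to consider a scalar with unequal couplings to protons and neutrons.
Reference~\cite{F25} notes that it radiates as a dipole, but derives the limit
for equal couplings. A scalar mixes with the longitudinal photon, so
Eq.~(\ref{geff}) holds with $g_e=0$ and with $\Pi_b$ replaced by the density
response
\begin{equation}
\chi_b=\frac{p_bE_b}{\pi^2}
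\left[\frac{1}{2v_b}\ln\frac{1+v_b}{1-v_b}-1\right].
\end{equation}
For protons $\chi_p\simeq\Pi_p$, while for the leptons $\chi_b>\Pi_b$. Hence
$\delta<0.2$ again.

Equations (\ref{Qs}) and (\ref{normY}) give
\begin{equation}
Q_s=\tfrac12d^2Q_d+\tfrac4{15}\|{\bf W}\|^2,\qquad
\tfrac4{15}\|{\bf Y}\|^2\leq\left(M^2\xi+\tfrac25\right)Q_d .
\end{equation}
The steps leading to Eq.~(\ref{tri}) then yield
\begin{equation}
\bar g^2Q_0\leq\left(1+2M^2\xi+\tfrac45\right)Q_s\leq2.32\,Q_s .
\end{equation}
With $\kappa\leq1.125$, we obtain for arbitrary $g_n$ and $g_p$
\begin{equation}
|\alpha|\leq3\,\alpha_0\approx10^{11}.
\label{resS}
\end{equation}

\section{Conclusions and discussion}

We have shown that the cooling of isolated neutron stars constrains Yukawa-type
corrections to Newton's law of either sign, for each of the interactions
(\ref{int}). The results are collected in Table~\ref{tab}.

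\begin{table}[h]
\caption{\label{tab}Constraints for $\lambda\gtrsim2\,$nm, normalized to the
95\% limit (\ref{g0}) and subject to its assumptions.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Mediator & Upper limit on $|\alpha|$ & Equation\\ \hline
Vector coupled to baryon number & $2.6\times10^{10}$ & (\ref{resB})\\
Vector coupled to $B-L$ (gold bodies) & $8\times10^{9}$ & (\ref{resBL})\\
Vector with any $g_n$, $g_p$, $g_e=g_\mu$ & $6\times10^{10}$ & (\ref{resV})\\
Massive graviton & $8\times10^{9}$ & (\ref{resT})\\
Scalar with any $g_n$, $g_p$ & $1\times10^{11}$ & (\ref{resS})\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the composition-independent repulsive force, Eq.~(\ref{resB}) is stronger
than the constraint of Ref.~\cite{KMM} by a factor of about $10^9$ at 11.6\,nm
and $7\times10^5$ at 29.2\,nm. It is more than five orders of magnitude
stronger than the horizontal-branch limit, and about two orders stronger than
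the adapted white-dwarf limit.

Each entry was obtained by bounding $|\alpha|$ by a multiple of the emissivity,
and the emissivities of different bosons add. Any collection of such bosons
lighter than 100\,eV therefore obeys $\sum_i|\alpha_i|\lesssim10^{11}$. This
remains true when their attractive and repulsive forces cancel in the
laboratory.

Reabsorption leaves no allowed window between these constraints and the
laboratory ones. At the limiting coupling, the ratio of the black-body energy
density to the emissivity gives a mean free path of about $2\times10^{14}\,$cm,
or $10^8$ stellar radii. The core becomes opaque only when its boson luminosity
approaches the black-body value, of order $10^{40}\,$erg/s. The allowed
luminosity is $3.7\times10^{32}\,$erg/s \cite{F26a}.

The main uncertainty is the absolute size of $Q_0$, which Ref.~\cite{F25}
estimates to be uncertain by a factor of 5--6. Equation~(\ref{num}) gives an
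independent estimate. With free cross sections and $m_*=m$, the scalar loss is
$5.2\times10^{24}g^2\,\mbox{erg\,g}^{-1}\mbox{s}^{-1}$. This would raise
$\alpha_0$ to $2\times10^{11}$ and weaken every entry of Table~\ref{tab} by a
factor of about six. The limit on the baryonic vector would still be some twenty
times stronger than that from white dwarfs. Our results also inherit the
assumptions of Ref.~\cite{F25} that the core is not superfluid and has no
internal heating.

Two further qualifications concern the particle model. A vector coupled to an
anomalous current is also constrained by rare decays \cite{Dror}. Those limits
can be competitive at eV masses, but they depend on how the anomaly is
cancelled, whereas ours use only the couplings that produce the force. In
addition, we have assumed that the mass and couplings of the boson are the same
in nuclear matter as in vacuum. For mediators that violate this assumption,
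such as chameleons, Casimir and neutron experiments remain the appropriate
tests in the nanometer range.

\begin{thebibliography}{99}
\bibitem{FT} E.~Fischbach and C.~L.~Talmadge, {\it The Search for
Non-Newtonian Gravity} (Springer, New York, 1999).
\bibitem{AHN} E.~G.~Adelberger, B.~R.~Heckel, and A.~E.~Nelson,
Annu. Rev. Nucl. Part. Sci. {\bf 53}, 77 (2003).
\bibitem{KMM} G.~L.~Klimchitskaya, U.~Mohideen, and V.~M.~Mostepanenko,
Phys. Rev. D {\bf 87}, 125031 (2013).
\bibitem{Chen} Y.-J.~Chen, W.~K.~Tham, D.~E.~Krause, D.~L\'opez, E.~Fischbach,
and R.~S.~Decca, Phys. Rev. Lett. {\bf 116}, 221102 (2016).
\bibitem{KM17} G.~L.~Klimchitskaya and V.~M.~Mostepanenko,
Phys. Rev. D {\bf 95}, 123013 (2017).
\bibitem{Heacock} B.~Heacock {\it et al.}, Science {\bf 373}, 1239 (2021).
\bibitem{Murata} J.~Murata, T.~Fujiie, and S.~Suzuki, arXiv:2605.18212.
\bibitem{Bottaro} S.~Bottaro, A.~Caputo, G.~Raffelt, and E.~Vitagliano,
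JCAP {\bf 07}, 071 (2023).
\bibitem{F25} D.~F.~G.~Fiorillo, A.~Lella, C.~A.~J.~O'Hare, and E.~Vitagliano,
Phys. Rev. Lett. {\bf 135}, 211003 (2025).
\bibitem{F26a} D.~F.~G.~Fiorillo, A.~Lella, G.~G.~Raffelt, N.~Selimovi\'c, and
E.~Vitagliano, arXiv:2605.24094.
\bibitem{F26b} D.~F.~G.~Fiorillo, A.~Lella, G.~G.~Raffelt, N.~Selimovi\'c, and
E.~Vitagliano, arXiv:2605.24081.
\bibitem{Grifols} J.~A.~Grifols, E.~Mass\'o, and S.~Peris,
Mod. Phys. Lett. A {\bf 4}, 311 (1989).
\bibitem{Raffelt} G.~G.~Raffelt, Annu. Rev. Nucl. Part. Sci. {\bf 49}, 163
(1999).
\bibitem{HL} E.~Hardy and R.~Lasenby, JHEP {\bf 02}, 033 (2017).
\bibitem{HSY} D.~K.~Hong, C.~S.~Shin, and S.~Yun,
Phys. Rev. D {\bf 103}, 123031 (2021).
\bibitem{SY} C.~S.~Shin and S.~Yun, JHEP {\bf 02}, 133 (2022).
\bibitem{Cembranos} J.~A.~R.~Cembranos, A.~L.~Maroto, and H.~Villarrubia-Rojo,
JHEP {\bf 09}, 104 (2017).
\bibitem{GCR} C.~Garc\'{\i}a-Cely and A.~Ringwald, {\it Stellar bounds on light
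spin-2 particles in bimetric theories}, preprint (2025).
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. {\bf 140}, B516 (1965).
\bibitem{Hanhart} C.~Hanhart, D.~R.~Phillips, S.~Reddy, and M.~J.~Savage,
Nucl. Phys. B {\bf 595}, 335 (2001).
\bibitem{RR} E.~Rrapaj and S.~Reddy, Phys. Rev. C {\bf 94}, 045805 (2016).
\bibitem{BS} E.~Braaten and D.~Segel, Phys. Rev. D {\bf 48}, 1478 (1993).
\bibitem{An} H.~An, M.~Pospelov, and J.~Pradler, Phys. Lett. B {\bf 725}, 190
(2013); H.~An, M.~Pospelov, J.~Pradler, and A.~Ritz,
Phys. Rev. D {\bf 102}, 115022 (2020).
\bibitem{Dror} J.~A.~Dror, R.~Lasenby, and M.~Pospelov,
Phys. Rev. Lett. {\bf 119}, 141803 (2017).
\end{thebibliography}
\end{document}
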